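\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\def\IR{\mathbb R}\def\IC{\mathbb C}\def\IZ{\mathbb Z}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fz{\mathfrak z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cR{\mathcal R}\def\cV{\mathcal V}
\def\eps{\epsilon}\def\del{\partial}\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Emergence of the Local KMS Property\\ in an Interacting Fermion Field}
\author{Claude}
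\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a local KMS condition is produced by the dynamics of a closed, interacting quantum field. The field is a lattice Majorana field with quartic interaction and a continuous distribution of bare energies with Lorentzian tails. It is governed by the two-loop Kadanoff-Baym equations with their full memory. At every coupling strength, and for arbitrary spatially periodic initial occupations, the two-point function near most spacetime points is close to a stationary KMS solution, whose temperature may depend on the point. The time needed to reach a given accuracy is independent of the initial state and of the volume. No closeness to equilibrium, gradient expansion, reservoir or decay of memory is assumed. The proof rests on an exact entropy inequality for the Kadanoff-Baym equations and on a rigidity theorem for a quartic identity obeyed by thermal Hilbert transforms.
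\end{abstract}

\section{Introduction}

Matter which is far from equilibrium as a whole can usually still be described by a temperature field. Two proposals express this fact in quantum field theory. Buchholz, Ojima and Roos \cite{BOR02} compare expectation values at a point with those of thermal reference states. Gransee, Pinamonti and Verch \cite{GPV15} require that the two-point function, as a function of the relative variable at the point, obey the KMS condition and decay in time. They call this the local KMS (LKMS) condition, and they prove that the two proposals agree for analytic Hadamard states of the Klein-Gordon field. For a free field, however, local equilibrium is a property of specially prepared states. Its physical importance comes from the expectation that \emph{interacting} fields develop it by themselves, whatever their initial state.

At the level of two-point functions, the standard setting for this question is provided by the Kadanoff-Baym (KB) equations \cite{KB62}. They are nonlinear, remember the entire past, and contain no dissipation put in by hand. Their solutions are seen to thermalize in numerical studies of scalar fields \cite{BC01} and of Sachdev-Ye-Kitaev (SYK) models \cite{EKSS17,JJK24}. The analytic results in the literature known to us use a further simplification. An $H$-theorem has been derived within the gradient expansion \cite{IKV00}. Relaxation is understood for a field coupled to a bath that is kept in equilibrium \cite{ABDM09}. Quenches can be solved when the order of the interaction tends to infinity \cite{Lou26}, and hydrodynamics can be derived for slowly varying configurations \cite{BJMM26}.

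We treat the KB equations of the SYK lattice of Gu, Qi and Stanford \cite{GQS17} with a mass term (cf.\ \cite{NN20}). The bare energies of the fermion species are spread over a continuum with Lorentzian tails. Our main result, Theorem \ref{thm:main}, is that \emph{at every coupling, every solution fulfills the LKMS condition to any prescribed accuracy at all but an arbitrarily small fraction of spacetime points, after a time which depends neither on the initial state nor on the volume.} Stationarity of the local state, and its thermal form, are both conclusions. For states of finite energy the local inverse temperature is positive (Corollary \ref{cor:positive}).

Let us describe the argument. Each mode sees the rest of the system as a Gaussian bath, as in the Langevin form of the KB equations \cite{GL98,ABDM09}. This bath consists of triple products of modes, each with a bath of its own, so the one-particle space has the structure of a tree. To suitable subspaces of it we attach an entropy of Bethe type, made of a site term, a link term and a vertex term. The idea comes from Bowen's $f$-invariant \cite{Bow10} and from its use as a Lyapunov function for stochastic dynamics on trees \cite{Shr20,HR24}. Here the entropy of the whole space is conserved, and what is monotone is its dependence on the subspace. This bounds the total amount of correlation that the collisions can ever produce.

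The bound forces late-time limits to be stable under the interaction vertex, in the sense of Haag, Kastler and Trych-Pohlmeyer \cite{HKT74}. In this step the tails of the energy distribution are used, through a contour integration which goes back to Lloyd \cite{Llo69}. The theorem of \cite{HKT74} assumes stationarity, which we do not have. Instead we observe that stability is a quartic relative of Cotlar's identity for the Hilbert transform \cite{Cot55}. A trace computation in the spirit of \cite{HH73} shows that all its relevant solutions are translation invariant, and the KMS condition follows.

The scope of the result should be stated clearly. We take the KB equations as the definition of the model and do not derive them from a finite number of species. The model is not Lorentz covariant. The tail condition excludes the SYK model without mass term. We obtain no explicit rate of convergence.

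Section 2 introduces the model, its one-particle structure and the LKMS condition. Section 3 contains the entropy inequality. The main result is proved in Section 4, and Section 5 gives a summary and outlook. Conventions and the proofs of several lemmas are collected in the Appendices.

\section{Preliminaries}

\subsection{The Kadanoff-Baym equations}

Let $J_v=J_{-v}\ge0$, $v\in\IZ^d$, be couplings of finite support. We assume that $J_0>0$ and that the support generates $\IZ^d$. Sums over $v$ run over the support. Let $\rho$ be an even probability density on $\IR$ with
\begin{equation}\label{eq:rho}
C^{-1}\le(1+\eps^2)\rho(\eps)\le C .
\end{equation}
Examples are the Lorentzians $\rho_\gamma(\eps)=\gamma/\pi(\gamma^2+\eps^2)$, whose width may be arbitrarily small compared with the couplings. Constants denoted by $C$ depend only on $\rho$ and $J$.

An \emph{initial state} is a family of measurable occupation numbers $n_x^-(\eps)\in[0,1]$, $x\in\IZ^d$. We put $n^+_x=1-n^-_x$ and impose the Majorana condition $n_x^-(-\eps)=n_x^+(\eps)$. The family is assumed periodic in $x$, with an arbitrary period $L$, and we write $\Lambda=(\IZ/L\IZ)^d$. For $t,s\ge0$ the KB equations read, in integrated form,
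\begin{align}
\Sigma_x^\pm&=\sum_vJ_v^2\,G_x^\pm\,(G^\pm_{x+v})^2,\qquad G_x^\pm=\int\rho(\eps)\,G^\pm_{x,\eps}\,d\eps,\qquad\Gamma_x=\Sigma_x^++\Sigma_x^-,\label{eq:sigma}\\
\del_tR_{x,\eps}(t,s)&=-i\eps R_{x,\eps}(t,s)-\int_s^t\Gamma_x(t,u)R_{x,\eps}(u,s)\,du,\qquad R_{x,\eps}(s,s)=1,\quad t\ge s,\label{eq:dyson}\\
G^\pm_{x,\eps}(t,s)&=R_{x,\eps}(t,0)\,n_x^\pm(\eps)\,\overline{R_{x,\eps}(s,0)}+\int_0^t\!\!\int_0^sR_{x,\eps}(t,t')\,\Sigma_x^\pm(t',s')\,\overline{R_{x,\eps}(s,s')}\,ds'dt'.\label{eq:kb}
\end{align}
The products in \eqref{eq:sigma} are pointwise in $(t,s)$. Physically, $G^+_{x,\eps}(t,s)=\omega(c(t)c^*(s))$ and $G^-_{x,\eps}(t,s)=\omega(c^*(s)c(t))$ for a mode $c$ of bare energy $\eps$ at the site $x$. For $g\in L^1(\rho)$ we put
\[
G_x^\pm[g]=\int\rho(\eps)\,g(\eps)\,G^\pm_{x,\eps}\,d\eps,\qquad E_x[g]=G_x^+[g]+G_x^-[g].
\]
Thus $E_x[g]$ is the anticommutator function. We call $g$ \emph{symmetric} if $g(-\eps)=\overline{g(\eps)}$.

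\subsection{One-particle structure}

By a \emph{one-particle space} we mean a complex Hilbert space with an operator $0\le n\le1$ and an antiunitary involution $\cC$ such that $\cC n\cC=1-n$. It carries the two positive forms
\[
(a,a')_-=\la a,na'\ra,\qquad(a,a')_+=\la a,(1-n)a'\ra .
\]
Vectors with $\cC a=a$ are called \emph{real}. The product $\fa_1\odot\fa_2\odot\fa_3$ of three such spaces is the tensor product equipped with the two product forms. Its scalar product is their sum; we divide by null vectors and complete. In particular $\|a_1\otimes a_2\otimes a_3\|\le\prod\|a_i\|$.

Let $\fz$ be $\ell^2$ with $n=1/2$. Starting from $\fa_x^0=0$, define
\begin{equation}\label{eq:tree}
\fb_x^k=\fz\oplus\bigoplus_v\fa^k_x\odot\fa^k_{x+v}\odot\fa^k_{x+v},\qquad
\fa_x^{k+1}=\fz\oplus L^2(\rho;\IC e\oplus\fb_x^k).
\end{equation}
Here $e$ is a real unit vector with $(e,e)_\pm=n_x^\pm(\eps)$ in the fibre over $\eps$, and $\cC$ includes the reflection $\eps\mapsto-\eps$. These spaces increase with $k$. Their completed unions $\fa_x,\fb_x$ satisfy \eqref{eq:tree} without superscripts. We write $n$ for the operator on $\fa_x$ or on a fibre, and $m$ for the one on $\fb_x$. The index $x$ is often omitted.

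The copies of $\fz$ are an auxiliary source of noise and take no part in the dynamics. Setting all of them to zero defines an orthogonal projection which commutes with $n$ and $\cC$ and respects products. It splits each vector into a \emph{clean} and a \emph{noisy} part.

We determine unitaries $U_{x,\eps}(t)$ on $\IC e\oplus\fb_x$ by
\begin{equation}\label{eq:U}
\del_tU_\eps=U_\eps\big(i\eps|e\ra\la e|+|\xi(t)\ra\la e|-|e\ra\la\xi(t)|\big),\qquad U_\eps(0)=1,
\end{equation}
where $\psi_{x,\eps}(t)=U_{x,\eps}(t)e$, $\psi_x(t)=(\psi_{x,\eps}(t))_\eps\in\fa_x$, and
\begin{equation}\label{eq:xi}
\xi_x(t)=\bigoplus_vJ_v\,\psi_x(t)\otimes\psi_{x+v}(t)\otimes\psi_{x+v}(t)\quad(t\ge0),\qquad\xi_x(t)=0\quad(t<0).
\end{equation}

\begin{lemma}\label{lem:exist}
The system \eqref{eq:U}, \eqref{eq:xi} has a unique global solution. The vectors $\psi_x(t),\xi_x(t)$ are real and clean, and $G^\pm_{x,\eps}(t,s)=(\psi_{x,\eps}(t),\psi_{x,\eps}(s))_\pm$ is the unique locally bounded solution of the KB equations. On bounded time intervals it depends continuously on the initial state in the supremum norm.
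\end{lemma}
\begin{proof}
Changing $\xi$ to $\xi'$ changes $U_\eps(t)$ by at most $|\int_0^t\|\xi-\xi'\||$, and \eqref{eq:xi} is Lipschitz on unit vectors. So Picard iteration converges. We have $(\xi(t),\xi(s))_\pm=\Sigma^\pm(t,s)$ and
\begin{equation}\label{eq:Ub}
U_\eps(t)b=b-\int_0^t\psi_\eps(s)\la\xi(s),b\ra\,ds,\qquad b\in\fb .
\end{equation}
Hence $\del_t\psi_\eps=i\eps\psi_\eps+\xi-\int_0^t\Gamma(t,s)\psi_\eps(s)ds$, which gives
\begin{equation}\label{eq:psi}
\psi_\eps(t)=\overline{R_\eps(t,0)}\,e+\int_0^t\overline{R_\eps(t,s)}\,\xi(s)\,ds
\end{equation}
and thus \eqref{eq:kb}. Uniqueness and continuity follow from Gronwall's inequality for the supremum of differences over $[0,t]^2$.
\end{proof}

The lemma also defines $G^\pm$ for negative times, where the field is free. Starting \eqref{eq:psi} at time $s$ shows that $\la\psi_\eps(t),\psi_\eps(s)\ra=R_\eps(t,s)$ for $t\ge s$; in particular $|R_\eps|\le1$. For symmetric $g$ we have $G^-[g]=\overline{G^+[g]}$.

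For a compact interval $I$, let $V_{x,I}$ and $W_{x,I}$ be the closed spans of $\psi_x(I)$ and of $\xi_x(I)$. We identify kernels with operators on $L^2(\IR)$ and put
\[
P_{x,\gamma}=\tfrac\gamma2\,G_x^+[\rho_\gamma/\rho],\qquad\gamma\ge1 .
\]

\begin{lemma}\label{lem:est}
\emph{(a)} The norm $\|\int f(t)\psi_x(t)dt\|$ is equivalent to $\|f\|_{H^{-1}}$, with constants $C^{\pm1}$. Consequently $\psi$, and $\xi$ for $t\ge0$, are uniformly H\"older continuous with exponent $1/2$, and
\begin{equation}\label{eq:H1}
\|(\psi(\cdot),a)_\pm\|_{H^1(\IR)}\le C\|a\|,\qquad\|\Pi_{V_I}a\|\le C\|\la\psi(\cdot),a\ra\|_{H^1(I)}\quad\text{if }|I|\ge1 .
\end{equation}
The projection $\Pi_{V_I}$ is strongly continuous in each endpoint of $I$.

\emph{(b)} The $P_\gamma$ are positive contractions which increase with $\gamma$. They satisfy
\[
\|(P_\gamma+\overline{P_\gamma}-1)f\|_{L^2}\le C\gamma^{-1}\|f\|_{H^1},\qquad\|[\del,P_\gamma]\|_{L^2\to H^{1/4}}\le C .
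\]
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

\subsection{The local KMS condition}

For a solution $G$ and a point $q=(t,x)$ with $t\geq0$, let $G^q$ be the translate $G^\pm_{x+y}[g](t+\cdot\,,t+\cdot\,)$, $y\in\IZ^d$. We give such families the topology of locally uniform convergence for each $y$ and each $g\in L^1(\rho)$. Since $|G^\pm[g]|\le\|g\|_{L^1(\rho)}$, Lemma \ref{lem:est} shows that the closure $\cG$ of all translates of all solutions is compact and metrizable. We fix a metric on it.

Let $\cG_\infty\subset\cG$ consist of the limits of translates with $t\to\infty$. Its elements inherit Lemma \ref{lem:est}(b) and the bound $\|G^\pm[g](\cdot,s)\|_{H^1}\le C\|g\|_{L^2(\rho)}$. They also satisfy $E_x[g](t,s)=\int\rho\,gR_{x,\eps}(t,s)d\eps$ for all $t\ge s$, with $R$ determined by \eqref{eq:sigma} and \eqref{eq:dyson}, because these equations involve only bounded time intervals.

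For $\beta\in[-\infty,\infty]$ let $p_\beta(\omega)=(1+e^{-\beta\omega})^{-1}$; for infinite $\beta$ this is a step function.

\begin{defi}
An element $G\in\cG_\infty$ is an \emph{equilibrium solution at inverse temperature $\beta$} if all $G_x^\pm[g](t,s)$ depend only on $t-s$ and
\begin{equation}\label{eq:kms}
\widehat{G}^+_x[g](\omega)=p_\beta(\omega)\,\widehat E_x[g](\omega)\qquad\text{for all $x$ and all bounded $g$.}
\end{equation}
These form a compact set $\cK$. A solution fulfills the \emph{$[\beta,q,\delta]$-LKMS condition} if $G^q$ is at distance less than $\delta$ from an equilibrium solution at inverse temperature $\beta$.
\end{defi}

Let $w(u)=G_x^+(u/2,-u/2)$ for an equilibrium solution with finite $\beta$. Then \eqref{eq:kms} says that $e^{\beta\omega}\widehat w(-\omega)=\widehat w(\omega)$, and $w\in H^1$ gives $w(u)\to0$ as $|u|\to\infty$. These are the fermionic counterparts of the two conditions which characterize LKMS states in \cite[Section 3]{GPV15}. Our definition also controls the occupation numbers $G_x^-[g](t,t)$, as in \cite{BOR02}.

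\section{An entropy inequality}

In this section we fix a time $T\geq0$ and a \emph{faithful} initial state, meaning that $n_x^\pm(\eps)$ is bounded away from zero. The final bound will not depend on this lower bound. All subspaces are closed and $\cC$-invariant, and sums over $x$ run over $\Lambda$.

The correlation built up between a site and its bath is the form
\begin{align}
c(a,b)&=\int\rho(\eps)\,\la a_\eps,(nU_\eps(T)-U_\eps(T)m)b\ra\,d\eps\notag\\
&=\int_0^T\big[(a,\psi(t))_+(\xi(t),b)_--(a,\psi(t))_-(\xi(t),b)_+\big]\,dt\label{eq:c}
\end{align}
on $\fa_x\times\fb_x$, where we have used \eqref{eq:Ub}. It is of trace class, it satisfies $|c(a,b)|\le2\|a\|\|b\|$, and it depends only on the clean parts of $a$ and $b$.

For $z\in Z=\IR\setminus[0,1]$, the operators $|n-z|$ and $|m-z|$ define equivalent scalar products, the \emph{$z$-products}. Let $\ell_z(A,B)$ be the squared Hilbert-Schmidt norm of $c$ on $A\times B$ with respect to them. The \emph{link term} is
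\[
I(A,B)=\int_Z\ell_z(A,B)\,dz .
\]
For $A\subset A'$, the symbol $A'/A$ in an argument of $I$ denotes the $z$-orthogonal complement, taken under the integral. Then $I(A',B)=I(A,B)+I(A'/A,B)$, and likewise in the second argument. Moreover $I(A'/A,B'/B)$ is nonnegative and increases with $A'$ and $B'$.

Let $N$ and $M$ be the compressions of $|U_\eps(T)^*nU_\eps(T)-z|$ and of $|(\frac12\oplus m)-z|$ to $\IC e\oplus B$. Their difference is of trace class. The \emph{site term} is
\[
D(B)=\int\rho(\eps)\,d\eps\int_Zdz\,\big[\Tr(M^{-1}N-1)-\log\det(M^{-1}N)\big]\ \ge0 .
\]
In finite dimensions, the $z$-integral is the relative entropy of two quasifree states.

For families $A=(A_x)$ and $B=(B_x)$ of subspaces of $\fa_x$ and $\fb_x$ put
\[
\check A_x=\fz\oplus\bigoplus_vA_x\odot A_{x+v}\odot A_{x+v},\qquad
\hat B_x=\fz\oplus\{a:\ a_\eps\in U_{x,\eps}(T)(\IC e\oplus B_x)\text{ a.e.}\}.
\]
The \emph{vertex term} is $\cV(A)=\frac14\sum_xI(A_x,\check A_x)$.

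\begin{defi}
A pair $(A,B)$ is \emph{admissible} if $A\subset\hat B$ and $B\subset\check A$. Its \emph{negentropy} is
\[
\Phi(A,B)=\sum_x\big[D(B_x)-I(A_x,B_x)\big]+\cV(A).
\]
An enlargement $(A,B)\subset(A',B')$ is \emph{elementary} if $A'\subset\hat B$ and $B'\subset\check A$.
\end{defi}

Elementary enlargements preserve admissibility. Write $s(u)=-u\log u-(1-u)\log(1-u)$. The next lemma expresses the conservation of entropy.

\begin{lemma}\label{lem:full}
For $A_1,A_2\subset\fa_x$ and $A_3,A_4\subset\fa_{x+v}$ one has
\[
I(A_1,A_2\odot A_3\odot A_4)=J_v^2\,\cJ(A_1,A_2,A_3,A_4),
\]
where $\cJ$ is symmetric in its four arguments. The quantities $D(\fb_x)$ and $I(\fa_x,\fb_x)$ are finite, and
\[
\Phi(\fa,\fb)=\sum_x\int\rho(\eps)\,\big[\log2-s(n_x^-(\eps))\big]\,d\eps\le|\Lambda|\log2 .
\]
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(A,B)$ be admissible, let $(A,B)\subset(A',B')$, and put $\Delta=\sum_xI(A_x'/A_x,B_x'/B_x)$. Then $\Phi(A',B')-\Phi(A,B)\ge-\Delta$. If the enlargement is elementary, then $\Phi(A',B')-\Phi(A,B)\ge\Delta$.
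\end{lemma}
\begin{proof}
Fix $x,\eps,z$ and split $\IC e\oplus B'$ into $\IC e\oplus B$ and its $M$-orthogonal complement. Using the scalar product of $M$ on the complement, we have
\[
M=\begin{pmatrix}M_0&0\\0&1\end{pmatrix},\qquad N=\begin{pmatrix}N_0&Y\\Y^*&N_1\end{pmatrix}.
\]
Here $Y$ is, up to sign, the fibre of $c$. With the Schur complement $S=N_1-Y^*N_0^{-1}Y$, passing from $B$ to $B'$ increases the integrand of $D$ by
\[
\Tr(Y^*N_0^{-1}Y)+\big[\Tr(S-1)-\log\det S\big]\ge\Tr(Y^*N_0^{-1}Y).
\]
Integration gives $D(B')-D(B)\ge I(\hat B,B'/B)$. In particular $D$ is increasing, and all terms of $\Phi$ are finite.

In $\cV(A')-\cV(A)$ we enlarge the four arguments of $\cJ$ one after the other. By symmetry each increment can be written as $I(A_1'/A_1,A_2\odot A_3\odot A_4)$, and this increases with $A_2,A_3,A_4$. Since $J_v=J_{-v}$, we obtain $\cV(A')-\cV(A)\ge\sum_xI(A_x'/A_x,\check A_x)$. Finally, expanding $I(A',B')-I(A,B)$ gives
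\[
\Phi(A',B')-\Phi(A,B)\ge\sum_x\big[I(\hat B_x/A_x,B_x'/B_x)+I(A_x'/A_x,\check A_x/B_x)\big]-\Delta .
\]
The two sums are nonnegative. In the elementary case each is at least $\Delta$.
\end{proof}

Let $T\in I\subset[0,\infty)$ and $t\in I$. By \eqref{eq:U}, the operator $U_\eps(T)^*U_\eps(t)$ maps $\IC e\oplus B$ onto itself whenever $B\supset W_I$. For such $B$, the time $T$ in the definition of $\hat B$ may therefore be replaced by any $t\in I$. In particular $(V_I,W_I)$ is admissible, and an admissible pair $(V_I+X,W_I+X')$ remains so when $I$ grows.

\begin{theorem}\label{thm:H}
Consider a finite chain of pairs $(V_I+X,W_I+X')$ with finite-dimensional $X_x,X'_x$, starting from $I=\{T\}$ and $X=X'=0$. Suppose that each step either enlarges $I$ within $[0,\infty)$, or is an elementary enlargement of $X,X'$. Then
\[
\sum_{\text{\rm elementary steps}}\ \sum_xI(A_x'/A_x,B_x'/B_x)\le|\Lambda|\log2 .
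\]
\end{theorem}
\begin{proof}
The first pair is reached from $(0,0)$ by two elementary steps, and $\Phi(0,0)\ge0$.

We show that enlarging $I$ does not decrease $\Phi$. Move one endpoint at a time along a fine partition. By Lemma \ref{lem:step}, the total loss is at most $\sum_x\sum_kI(A_{k+1}/A_k,B_{k+1}/B_k)$. The family $V_I+X$ is continuous by Lemma \ref{lem:est}(a), since adding a finite-dimensional space commutes with monotone limits. Let $\Pi_k,\Pi_k'$ be the $z$-orthogonal projections onto the increments. For fixed vectors $a,b$,
\[
\sum_k\|\Pi_ka\|_z^2\,\|\Pi'_kb\|_z^2\le\|b\|_z^2\max_k\|\Pi_ka\|_z^2\longrightarrow0
\]
as the mesh tends to zero. Approximating $c$ by forms of finite rank gives $\sum_k\ell_z(A_{k+1}/A_k,B_{k+1}/B_k)\to0$. These sums are dominated by the integrable function $\ell_z(\fa,\fb)$, so the loss tends to zero.

At the end of the chain, enlarge $I$ until it contains $0$. From then on $\hat B=\fz\oplus L^2(\rho;\IC e\oplus B)$. By \eqref{eq:tree}, the alternating elementary steps $A\to\hat B$ and $B\to\check A$ exhaust $(\fa,\fb)$. Each term of $\Phi$ converges monotonically along this sequence. Lemmas \ref{lem:full} and \ref{lem:step} complete the proof.
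\end{proof}

The proof also gives $\Phi(0,0)\le\Phi(\fa,\fb)$. This says that the entropy $\sum_x\int\rho\,s(G^-_{x,\eps}(T,T))\,d\eps$ never falls below its initial value.

\section{KMS-like properties of late-time states}

\subsubsection*{Stability under the vertex}

Fix $v$ with $J_v>0$, symmetric functions $g_1,\dots,g_4$ bounded by $1$, and times $s_1,\dots,s_4$. At a point $(t,x)$ put $x_1=x_2=x$, $x_3=x_4=x+v$ and
\[
w_i=g_i\,\psi_{x_i}(t+s_i),\qquad\varphi_i^\pm(u)=(\psi_{x_i}(t+u),w_i)_\pm=G^\pm_{x_i}[g_i](t+u,t+s_i).
\]
With $\varphi_i=\varphi_i^++\varphi_i^-$, define
\[
Q(\tau)=\int_{-t}^{\tau}\Big(\prod_{i=1}^4\varphi_i^+-\prod_{i=1}^4\varphi_i^-\Big)du,\qquad
\Theta(\tau,\ell)=\sum_i\|\varphi_i\|^2_{H^1(\tau\le|u|\le\tau+\ell)} .
\]
Both are bounded by $C$. Let $\la\!\la\,\cdot\,\ra\!\ra_{T_*}$ denote the average over $(t,x)\in[0,T_*]\times\Lambda$.

\begin{prop}\label{prop:stab}
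For every $\tau>\max|s_i|$ and every $\delta>0$ there are $\ell$ and $T_0$ such that
\[
\la\!\la\,|Q(\pm\tau)|^2\,\ra\!\ra_{T_*}\le\delta+C\,\la\!\la\,\Theta(\tau,\ell)\,\ra\!\ra_{T_*}
\]
for all $T_*\ge T_0$, all periods and all faithful initial states.
\end{prop}
\begin{proof}
We treat $Q(\tau)$ first. The parameters $\eta,N,K,z_0,M,\sigma$ below will be chosen in this order. Put $\ell=(M+1)\sigma$ with $\sigma\ge1$, and fix $T\ge\ell+2\tau$. Let $t_1,\dots,t_M$ be independent, with $t_j$ uniformly distributed in $[T-(j+1)\sigma,T-j\sigma]$.

We build a chain as in Theorem \ref{thm:H}, consisting of $M$ stages. Stage $j$ begins by enlarging the interval to $I=[t_j,T]$. It then tests the vectors $w_i$ at the time $t=t_j-\tau$, at all sites simultaneously. We write $w'=w_2\otimes w_3\otimes w_4\in\fb_x$.

\emph{Step 1: approximation.} Solve \eqref{eq:U} backwards from $U_\eps(t_j)$ over a time $2\tau$, in $N$ equal steps. On the $k$-th step, replace $\xi_x$ by the constant vector
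\[
b_{x,k}=\bigoplus_vJ_v\,a_{x,k}\otimes a_{x+v,k}\otimes a_{x+v,k},
\]
where $a_{x,k}$ is the approximation to $\psi_x$ at the beginning of that step. By Gronwall's inequality and H\"older continuity, there is $N=N(\tau,\eta)$ such that the error is at most $\eta$ throughout. This gives approximations $a_x^{(i)}$ to the vectors $g_i\psi_x(t+s_i)$. As in \eqref{eq:psi}, each $a_{x,k}$ has the form
\begin{equation}\label{eq:form}
\eps\mapsto U_{x,\eps}(t_j)\Big(\alpha(\eps)e+\sum_{l<k}\alpha_l(\eps)\,b_{x,l}\Big),
\end{equation}
with symmetric coefficients bounded by $1+2\tau$. The same holds for $a_x^{(i)}$, with the sum over all $l$. Put $b_x'=a_x^{(2)}\otimes a^{(3)}_{x+v}\otimes a^{(4)}_{x+v}$.

\emph{Step 2: noise.} Repeat these recursions with the same coefficients, but add to each new vector a real element of the first summand $\fz$ of $\fa_x$ or $\fb_x$. Denote the results by a tilde. Their clean parts are the vectors of Step 1.

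The added element is chosen as $K$ times a new unit vector, plus a combination of the unit vectors used earlier in this stage and this space. The noisy parts of the earlier vectors are triangular with respect to these unit vectors, with diagonal $K$. Hence we can arrange that all noisy parts in one space are mutually orthogonal and of norm at least $K$. All norms are bounded by some $K_1=K_1(\tau,N,K)$. Different stages use orthogonal subspaces of $\fz$, so their noisy parts are orthogonal too, and $K_1$ does not depend on the stage.

We now add $\tilde a_{x,k}$ and $\tilde b_{x,k}$ to the pair in their order of construction, and then $\tilde a_x^{(2)},\tilde a_x^{(3)},\tilde a_x^{(4)}$. By \eqref{eq:form}, these steps are elementary. Call the resulting pair $(A,B)$. The stage ends with the elementary step to $A_x'=A_x+\IC\tilde a_x^{(1)}$ and $B_x'=B_x+\IC\tilde b'_x$.

\emph{Step 3: the gain.} The $z$-orthogonal projection onto any subspace differs from the orthogonal one by $O(1/z)$. Choose $z_0$ so large that the difference is at most $\eta/K_1$ for $z\ge z_0$.

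The noisy part of $\tilde a^{(1)}$ is orthogonal to $A$. Thus $\|\Pi_A\tilde a^{(1)}\|\le\eta+\|\Pi_Aw_1\|$, and similarly for $\tilde b'$. Recall that $c$ is bounded and ignores noisy parts. Its value on the components of $\tilde a^{(1)},\tilde b'$ that are $z$-orthogonal to $A,B$ therefore differs from $c(w_1,w')$ by at most
\[
r=C\big(\eta+\|\Pi_Aw_1\|+\|\Pi_Bw'\|\big).
\]
Integrating over $z\in[z_0,z_0+1]$, we find
\begin{equation}\label{eq:gain}
|c(w_1,w')|^2\le2r^2+2(z_0+1)^2K_1^4\;I(A'/A,B'/B).
\end{equation}

\emph{Step 4: the errors.} The space $A$ is spanned by $V_I$ and by vectors whose noisy parts are orthogonal and of norm at least $K$. If $a_p$ are their clean parts, then
\begin{equation}\label{eq:proj}
\|\Pi_Aw_1\|^2\le\|\Pi_{V_I}w_1\|^2+K^{-2}\sum_p|\la(1-\Pi_{V_I})a_p,w_1\ra|^2 .
\end{equation}
The same holds for $B$, $W_I$ and $w'$. We estimate the terms in turn, taking $K\geq1$.

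By \eqref{eq:H1}, $\|\Pi_{V_I}w_i\|^2\le C\,\Theta(\tau,\ell)$. If three vectors are orthogonal to the respective spaces $V_I$, their product is orthogonal to $W_I$. Indeed, their $+$ and $-$ pairings with $\psi(t')$, $t'\in I$, are opposite, and there is an odd number of factors. Hence also $\|\Pi_{W_I}w'\|^2\le C\,\Theta(\tau,\ell)$.

The vectors of the current stage contribute at most $CN/K^2$ to the sum in \eqref{eq:proj}.

A vector $a_p$ from an earlier stage does not depend on $t_j$. As a function of $t$, the vector $w_1$ obeys $\int|\la a,w_1\ra|^2dt\le C\|a\|^2$ by \eqref{eq:H1}. So does $w'$, by Schur's test, since its Gram kernel is a sum of two products of three bounded kernels with square integrable rows. The curve $t_j\mapsto\Pi_{V_I}a_p$ has orthogonal increments, so it is covered by $C\theta^{-2}$ balls of radius $\theta\le1$. The average over $t_j$ of the corresponding term in \eqref{eq:proj} is thus at most $C(\theta^2+\theta^{-2}\sigma^{-1})$. We take $\theta=\sigma^{-1/4}$. The same argument applies to $W_I$. There are at most $CMN$ such terms.

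Finally, \eqref{eq:c} gives $c(w_1,w')=-J_vQ(T-t)$. The integrand of $Q$ vanishes where all $\varphi_i$ vanish. More precisely, it is bounded by $\sum_i|\varphi_i|\prod_{k\ne i}(|\varphi_k^+|+|\varphi_k^-|)$. Hence $|Q(T-t)-Q(\tau)|^2\le C\,\Theta(\tau,\ell)$.

\emph{Step 5: conclusion.} Average \eqref{eq:gain} over $x$, $j$ and the times $t_j$, and apply Theorem \ref{thm:H}. The average of $|Q(\tau)|^2-C\,\Theta(\tau,\ell)$ is then at most
\[
C\Big(\eta^2+\frac N{K^2}+\frac{(z_0+1)^2K_1^4}{M}+\frac{MN}{\sqrt\sigma}\Big).
\]
With the parameters chosen in the stated order, this is less than $\delta/2$. Averaging over $T$ gives the claim, up to boundary terms of order $(\ell+\tau)/T_*$.

For $Q(-\tau)$, take $t_j\in[T+j\sigma,T+(j+1)\sigma]$, $I=[T,t_j]$ and $t=t_j+\tau$, and solve forwards in Step 1. Again $Q(T-t)-Q(-\tau)$ is an integral over $I$, and nothing else changes.
\end{proof}

Using both signs removes the contribution of the remote past, which is the reason why no decay of memory is needed.

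\begin{defi}
An element $G\in\cG_\infty$ is \emph{stable} if
\begin{equation}\label{eq:stable}
\int_\IR\prod_{i=1}^4G^+_{x_i}[g_i](u,s_i)\,du=\int_\IR\prod_{i=1}^4G^-_{x_i}[g_i](u,s_i)\,du
\end{equation}
for all $x_1=x_2=x$ and $x_3=x_4=x+v$ with $J_v>0$, all bounded $g_i$ and all $s_i$.
\end{defi}

\begin{coro}\label{cor:stab}
Take any sequence of faithful solutions and times $T_k\to\infty$. Let $\mu_k$ be the distribution of $G^q$ for $q$ uniform in $[0,T_k]\times\Lambda_k$. Then every weak limit $\mu$ of the $\mu_k$ is concentrated on stable elements.
\end{coro}
\begin{proof}
Clearly $\mu(\cG_\infty)=1$. Pass to a subsequence along which the averages of $\Theta(\tau,\ell)$ converge for all integers $\tau,\ell$. The limits are additive over disjoint ranges of $|u|$ and are bounded by $C$. Their supremum over $\ell$ therefore tends to zero as $\tau\to\infty$.

The difference $Q(\tau)-Q(-\tau)$ is a continuous function on $\cG$. By Proposition \ref{prop:stab}, it tends to zero in $L^2(\mu)$ as $\tau\to\infty$. This proves \eqref{eq:stable} almost surely for given symmetric $g_i$ and given $s_i,x,v$. A countable dense set of choices suffices, by the $H^1$ bounds. General $g_i$ follow by linearity.
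\end{proof}

\subsubsection*{From stability to the KMS condition}

The following rigidity statement supplies time translation invariance.

\begin{lemma}\label{lem:rigid}
Let $S$ be a real antisymmetric contraction on $L^2(\IR)$ such that $[\del,S]$ is bounded from $L^2$ to $H^{1/4}$. Suppose that
\begin{equation}\label{eq:cotlar}
\im\int\prod_{i=1}^4(f_i+iSf_i)\,dt=0\qquad\text{for all real }f_i\in C_c^\infty(\IR).
\end{equation}
Then $\frac12(1+iS)$ is the Fourier multiplier $p_\beta$ for some $\beta\in[-\infty,\infty]$.
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

\begin{prop}\label{prop:kms}
Every stable element of $\cG_\infty$ is an equilibrium solution.
\end{prop}
\begin{proof}
By Lemma \ref{lem:est}(b), the operators $P_{x,\gamma}$ converge strongly as $\gamma\to\infty$ to some $P_x$ with $P_x+\overline{P_x}=1$. Thus $P_x=\frac12(1+iS_x)$, where $S_x$ satisfies the first hypothesis of Lemma \ref{lem:rigid}. For $f\in C_c^\infty$ the functions $P_{x,\gamma}f$ are bounded in $H^1$, so they converge in $L^4$.

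Take $g_i=\frac\gamma2\rho_\gamma/\rho$ in \eqref{eq:stable}, integrate against $f_i(s_i)$, and let $\gamma\to\infty$. For $v=0$ this gives \eqref{eq:cotlar}, so $P_x=p_{\beta_x}$. For general $v$ and $y=x+v$ it gives
\[
p_{\beta_x}(\omega_1)p_{\beta_x}(\omega_2)p_{\beta_y}(\omega_3)p_{\beta_y}(\omega_4)=p_{\beta_x}(-\omega_1)p_{\beta_x}(-\omega_2)p_{\beta_y}(-\omega_3)p_{\beta_y}(-\omega_4)
\]
almost everywhere on $\sum\omega_i=0$. Taking $\omega_1,\omega_2>0>\omega_3,\omega_4$ shows that $\beta_x=\beta_y$, also when one of them is infinite. Hence $\beta_x=\beta$ is independent of $x$.

Next take $v=0$, keep $g_1=g$ arbitrary, and pass to the limit in the other three factors. For $\varphi^\pm=G^\pm_x[g](\cdot,s)$ we get
\[
\widehat\varphi^+(\omega)\prod_{i=2}^4p_\beta(\omega_i)=\widehat\varphi^-(\omega)\prod_{i=2}^4p_\beta(-\omega_i),\qquad\omega+\omega_2+\omega_3+\omega_4=0 .
\]
Choosing all $\omega_i$ of the sign opposite to $\omega$, we obtain $\varphi^+=p_\beta(\varphi^++\varphi^-)$. That is,
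\begin{equation}\label{eq:PE}
G_x^+[g]=p_\beta\,E_x[g].
\end{equation}

It remains to prove stationarity. If $\beta=0$, then $G^\pm=E/2$. In this case \eqref{eq:sigma} and \eqref{eq:dyson} form a closed, translation invariant Volterra system for $R$. Its solution is unique by Gronwall's inequality in $t-s$, and hence stationary.

Let $\beta\ne0$. For real $g$, both $G^+[g]$ and $E[g]$ are self-adjoint. So \eqref{eq:PE} shows that every $E[g]$ commutes with $p_\beta$, and hence with the projection onto positive frequencies. Take $\rho g=(\eps-\zeta)^{-2}$ with $\im\zeta<0$. The function $R_\eps(t,s)$ is bounded and analytic in the lower half-plane. Contour integration therefore gives
\[
E[g](t,s)=-2\pi i\,\del_\zeta R_\zeta(t,s)\quad(t>s),\qquad E[g](t,s)=0\quad(t<s).
\]
Let $\chi$ be a Schwartz function with $\widehat\chi\in C_c^\infty(\IR\setminus\{0\})$. The bounded function
\[
u\mapsto\int\chi(t)\,E[g](t+u/2,t-u/2)\,dt
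\]
is supported in a half-line. Since $E[g]$ does not connect positive with negative frequencies, its Fourier transform vanishes near $0$. By the uniqueness theorem for boundary values of analytic functions, it vanishes identically.

Thus the bounded function $t\mapsto E[g](t+u/2,t-u/2)$ has Fourier support in $\{0\}$ and is constant. So $\del_\zeta R_\zeta(t,s)$ depends only on $t-s$. For $t>s$, \eqref{eq:dyson} and $|R_\zeta|\le1$ show that $R_\zeta(t,s)\to0$ as $\zeta\to-i\infty$. Hence $R_\zeta$ is stationary, and by continuity so is $R_\eps$ for real $\eps$. Together with \eqref{eq:PE}, this completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\rho$ and $J$ be as in Section 2.1, with couplings of any size. For every $\delta>0$ there is a time $T_0=T_0(\delta,\rho,J)$ with the following property. For every period, every initial state and every $T_*\ge T_0$, the solution of the Kadanoff-Baym equations fulfills the $[\beta(q),q,\delta]$-LKMS condition, for some $\beta(q)\in[-\infty,\infty]$, at all points $q\in[0,T_*]\times\Lambda$ outside a set of relative measure less than $\delta$.
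\end{theorem}
\begin{proof}
By Chebyshev's inequality, it suffices to show that
\[
\sup\,\la\!\la\,\mathrm{dist}(G^q,\cK)\,\ra\!\ra_{T_*}\longrightarrow0\qquad(T_*\to\infty),
\]
where the supremum is over all periods and initial states. By Lemma \ref{lem:exist}, it may be restricted to faithful states. If the claim failed, there would be measures $\mu_k$ as in Corollary \ref{cor:stab} with a weak limit that is not concentrated on $\cK$. This contradicts Corollary \ref{cor:stab} and Proposition \ref{prop:kms}.
\end{proof}

The values $\beta\le0$ cannot be omitted, since the theorem covers infinitely hot and inverted initial states. They are excluded by a bound on the excitation energy
\[
\cE_x(t)=2\int_0^\infty\eps\,\rho(\eps)\,G^-_{x,\eps}(t,t)\,d\eps .
\]

\begin{lemma}\label{lem:energy}
$\sum_x\cE_x(t)\le\sum_x\cE_x(0)+C|\Lambda|$ for all $t\ge0$.
\end{lemma}
\begin{proof}
See Appendix B.
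\end{proof}

\begin{coro}\label{cor:positive}
Given $e_0<\infty$ and $\delta>0$, there are $\beta_0>0$ and $T_0$ such that Theorem \ref{thm:main} holds with $\beta(q)\ge\beta_0$ for all initial states with $\sum_x\cE_x(0)\le e_0|\Lambda|$.
\end{coro}
\begin{proof}
Let $\mu$ be a weak limit of the distributions of $G^q$ for such states, with $T_*\to\infty$. By Theorem \ref{thm:main}, it is concentrated on $\cK$. The energy $\cE_0(0)$ is lower semicontinuous on $\cG$, so by Lemma \ref{lem:energy} it is finite almost surely.

In an equilibrium solution, $R_\eps$ is the Fourier transform of a probability measure. By \eqref{eq:dyson}, this measure has mean $\eps$ and variance $\Gamma(0,0)\le C$. If $\beta\le0$, then \eqref{eq:kms} makes the occupation at least $1/4$ for all large $\eps$, and the energy is infinite by \eqref{eq:rho}. Hence $\beta>0$ almost surely. Therefore $\mu(\beta\ge\beta_0)>1-\delta$ for some $\beta_0>0$. The $\delta$-neighbourhood of this set is open, so the claim follows by the same contradiction argument as before.
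\end{proof}

The dependence of $\beta$ on $q$ is real. Take $n^-=1/2$ on one half of a period cell, and a homogeneous state of finite energy on the other half. On a fixed time interval, the Picard iteration shows that the influence of distant sites tends to zero with the distance. For $L\gg T_*$, the bulk of the first half thus stays close to $\beta=0$, while Corollary \ref{cor:positive} applies to the bulk of the second.

\section{Summary and outlook}

We have shown, for a closed interacting field at arbitrary coupling, that the local KMS condition need not be imposed on a state: the time evolution brings it about. The mechanism is a finite budget of entropy. Any persistent violation of detailed balance at the vertex would create correlations in ever older parts of the one-particle space, and Theorem \ref{thm:H} limits their total amount.

Several questions remain. The tail condition \eqref{eq:rho} is needed mainly for Lemma \ref{lem:est}(a), which keeps the remote past from being reconstructed from the future. For bounded energy distributions the fields are analytic in time, and a different choice of subspaces would be required. Our compactness argument gives no rate, and it leaves open whether the exceptional points eventually disappear. It would also be desirable to derive an evolution equation for $\beta(q)$. Finally, the entropy inequality rests on the Gaussian tree structure and the symmetry of the vertex. It may therefore extend to relativistic two-loop equations, where $\beta$ becomes a four-vector as in \cite{GPV15}, once their ultraviolet behaviour is controlled.

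\appendix
\section{Notation and Conventions}

Scalar products are antilinear in the first argument. The Fourier transform is $\widehat f(\omega)=\int e^{i\omega t}f(t)\,dt$. The spaces $H^r$ are the $L^2$ Sobolev spaces on $\IR$, unless a domain is indicated. We write $\Pi_A$ for the orthogonal projection onto $A$, and $\|\cdot\|_{\rm HS}$ for the Hilbert-Schmidt norm. For an operator $P$ on $L^2(\IR)$, $\overline P$ is the operator with the complex conjugate kernel. Functions are identified with multiplication operators.

\section{Proofs of some lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:est}}]
(a) We extend $\Sigma^\pm(t,s)=(\xi(t),\xi(s))_\pm$ by zero to negative times. Let $\Gamma_<$ have the kernel $\Gamma(t,s)1_{s<t}$, so that $\Gamma_<+\Gamma_<^*=\Gamma\ge0$.

First set $\xi$ to zero after some finite time. This makes $\Gamma_<$ bounded and changes nothing at earlier times. The operator $\cR_\gamma=(\del+\Gamma_<+\gamma)^{-1}$ then has norm at most $1/\gamma$, and its kernel is $R_{-i\gamma}(t,s)1_{s<t}$. The function $R_\eps(t,s)$ is entire in $\eps$. For $\im\eps\le0$ it is a matrix element of a contractive evolution, and so it is bounded by $1$. Poisson's formula gives
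\begin{equation}\label{eq:poisson}
E[\rho_\gamma/\rho]=\cR_\gamma+\cR_\gamma^*=\cR_\gamma(\Gamma+2\gamma)\cR_\gamma^* .
\end{equation}
By \eqref{eq:rho}, the operator $E[1]$ is comparable to $E[\rho_1/\rho]\le2$. Hence $\|G^\pm(\cdot,s)\|_{L^2}\le C$, and so $\int|\Sigma^\pm(t,s)|\,ds\le C$. Schur's test bounds $\Gamma$ and $\Gamma_<$ by $C$. These bounds do not depend on the cut-off, which can now be removed.

It follows that $\cR_1:L^2\to H^1$ is an isomorphism with uniform bounds. By \eqref{eq:poisson}, $E[1]$ is comparable to $\cR_1\cR_1^*$, which is the asserted equivalence of norms. The first bound in \eqref{eq:H1} follows by duality. Under the equivalence, $V_I$ corresponds to the distributions in $H^{-1}$ supported in $I$. This gives the second bound, by extension from $H^1(I)$ to $H^1(\IR)$, and also the continuity in $I$.

(b) The function $\gamma\rho_\gamma$ increases with $\gamma$, and $P_\gamma+\overline{P_\gamma}=\frac\gamma2(\cR_\gamma+\cR_\gamma^*)$. This gives all claims except the one on the commutator.

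Differentiate $(\psi_\eps(t),\psi_\eps(s))_+$ in both variables, use \eqref{eq:psi}, and average over $\eps$. The result is
\[
[\del,P_\gamma]=-\Gamma_<P_\gamma-P_\gamma\Gamma_<^*+\tfrac\gamma2\big(\Sigma^+\cR_\gamma^*+\cR_\gamma\Sigma^+\big).
\]
This is uniformly bounded on $L^2$. So $P_\gamma$ is uniformly bounded on $H^1$, and hence on $H^{1/4}$. The same is true of $\gamma\cR_\gamma$, because $\cR_\gamma$ commutes with $\del+\Gamma_<$.

It remains to see that $\Gamma_<$, $\Gamma_<^*$ and $\Sigma^+$ map $L^2$ boundedly into $H^{1/4}$. With sums over the sites $y$ coupled to $x$, the Cauchy-Schwarz inequality gives
\[
\Big(\int|\del_t\Sigma^\pm(t,s)f(s)|\,ds\Big)^2\le C\Big(\sum_y\int|G^+_y(t,s)|^4ds\Big)\Big(\sum_y\int|\del_tG^+_y(t,s)|^2|f(s)|^2ds\Big).
\]
By \eqref{eq:H1}, the integral of the right side over $t>0$ is at most $C\|f\|_{L^2}^2$. So the three operators map into $H^1(0,\infty)$. Extension by zero is bounded from that space into $H^{1/4}$.
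\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:full}}]
Put $\kappa(u)=\log\frac{1-u}u$. For $u,u'\in(0,1)$,
\begin{equation}\label{eq:int}
\int_Z\frac{dz}{(u-z)(u'-z)}=\frac{\kappa(u')-\kappa(u)}{u-u'}=\int_0^1\frac{d\theta}{\theta u(1-u')+(1-\theta)(1-u)u'} .
\end{equation}
The two outer expressions also agree, as elements of $[0,\infty]$, at the endpoints. Apply this to the compressions of $n$ and $m$ to $A_1$ and $A_2\odot A_3\odot A_4$, and replace the first argument of $c$ by its conjugate. By \eqref{eq:c} we obtain the first claim, with
\[
\cJ=\int_0^1\|\lambda\|_\theta^2\,d\theta,\qquad\lambda(a_1\otimes\dots\otimes a_4)=\int_0^T\Big[\prod_i(\psi(t),a_i)_+-\prod_i(\psi(t),a_i)_-\Big]dt .
\]
Here $\|\cdot\|_\theta$ is the norm dual to the form $\theta(\cdot,\cdot)_+^{\otimes4}+(1-\theta)(\cdot,\cdot)_-^{\otimes4}$ on $A_1\otimes\dots\otimes A_4$. This expression is symmetric.

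Next we need a moment bound. On a product space, $\kappa(m)$ is the sum of the three operators $\kappa(n)$. Let $h=\min(|\kappa|,r)$ for $r<\infty$. Subadditivity gives $\|h(m)\xi(t)\|\le C\max_y\|h(n)\psi_y(t)\|$. Insert this into \eqref{eq:psi} and use faithfulness and Gronwall's inequality. As $r\to\infty$, we find that $\kappa(n)\psi(t)$ and $\kappa(m)\xi(t)$ are bounded on $[0,T]$.

Let $\mathsf T=\int_0^T|\psi(t)\ra\la\xi(t)|\,dt$. Let $\nu_x(du,du')$ be the spectral measure of this Hilbert-Schmidt operator for left multiplication by $n$ and right multiplication by $m$. By the moment bound, $\kappa(u)$ and $\kappa(u')$ are $\nu_x$-integrable. Since $c=\mathsf Tm-n\mathsf T$, \eqref{eq:int} gives
\begin{equation}\label{eq:Ifull}
I(\fa_x,\fb_x)=\int(u-u')\big(\kappa(u')-\kappa(u)\big)\,d\nu_x<\infty .
\end{equation}

Now consider the site term for $B=\fb_x$. As $U=U_\eps(T)$ differs from $1$ by a trace class operator, the determinant is unchanged if $U$ is replaced by $1$. The part of the integrand which does not involve $U$ integrates over $z$ to $\log2-s(n_x^-(\eps))$. Since $\Tr(U^*nU-n)=0$, the remainder equals
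\[
\Tr\big[(U^*nU-n)(0\oplus\phi_z(m))\big],\qquad\phi_z(u)=(u-z)^{-1}-(\tfrac12-z)^{-1}.
\]
By \eqref{eq:U}, its derivative with respect to $T$ is $-2\re\la\psi_\eps(T),nU\phi_z(m)\xi(T)\ra$. After averaging over $\eps$, this is $-2\re c(\psi(T),\phi_z(m)\xi(T))$. Inserting \eqref{eq:c} and integrating over time, we find that the averaged remainder equals $\int(u-u')\phi_z(u')\,d\nu_x$. For fixed $u'$, the function $\phi_z(u')$ has constant sign in $z$ and integral $\kappa(u')$. Hence $D(\fb_x)$ is finite, and with \eqref{eq:Ifull},
\begin{equation}\label{eq:DI}
D(\fb_x)-I(\fa_x,\fb_x)=\int\rho\,[\log2-s(n_x^-)]\,d\eps+\int(u-u')\,\kappa(u)\,d\nu_x .
\end{equation}

Finally, let $\nu_{x,v}$ be the joint spectral measure of the four operators $n$ in the vector
\[
\int_0^T\psi_x\otimes\psi_x\otimes\psi_{x+v}\otimes\psi_{x+v}\,dt
\]
of the Hilbert tensor product. Put $\Delta=\prod(1-u_i)-\prod u_i$. Conjugating the first factor turns \eqref{eq:Ifull} into $\sum_vJ_v^2\int\Delta\sum_i\kappa(u_i)\,d\nu_{x,v}$. It turns the last term of \eqref{eq:DI} into $-\sum_vJ_v^2\int\Delta\,\kappa(u_1)\,d\nu_{x,v}$. After summation over $x$, the four values of $i$ contribute equally. The last terms of \eqref{eq:DI} thus add up to $-\cV(\fa)$, as required.
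\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:rigid}}]
Put $S'=[\del,S]$. The operator $S$ is bounded on $H^1$. Being antisymmetric, $S'$ also maps $H^{-1/4}$ into $L^2$. Let
\[
\cD=\{f+iSf:f\in H^1\text{ real}\},\qquad\cA=\Big\{b\in L^2:\ \im\!\int b\,\varphi_1\varphi_2=0\text{ for all }\varphi_1,\varphi_2\in\cD\Big\}.
\]
By \eqref{eq:cotlar}, products of two elements of $\cD$ lie in $\cA\cap H^1$. Writing $b=\mu+i\nu$ with real $\mu,\nu$, the condition $b\in\cA$ means that
\begin{equation}\label{eq:star}
[S,\mu]=\nu+S\nu S
\end{equation}
as forms on $H^1$.

\emph{Regularization.} Let $\mathsf C=(1+\del/\lambda)^{-1}$ with $\lambda\to\infty$, and put $Y(F)=\mathsf CF\mathsf C^*$ for real $F\in L^2$. Then $\|Y(F)\|_{\rm HS}=O(\lambda^{1/2})$. Since $[\mathsf C,S]=-\lambda^{-1}\mathsf CS'\mathsf C$, the mapping properties of $S'$ give $\|[\mathsf C,S]F\|_{\rm HS}=O(\lambda^{-3/4})$. So \eqref{eq:star} implies
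\begin{equation}\label{eq:starY}
\|[S,Y(\mu)]-Y(\nu)-SY(\nu)S\|_{\rm HS}=O(\lambda^{-3/4}).
\end{equation}

We claim that there is a constant $\sigma$ such that, along a subsequence,
\begin{equation}\label{eq:schwinger}
\Tr\big(S[Y(F),Y(F_1)]\big)\longrightarrow\sigma\int FF_1'\qquad\text{for all real }F\in L^2,\ F_1\in H^1 .
\end{equation}
Let $k(s,t)$ be the antisymmetric kernel of $\mathsf C^*S\mathsf C$. It satisfies $|k|\le\lambda/2$. The function $(\del_s+\del_t)k$ is the kernel of $\mathsf C^*S'\mathsf C$, and it is $O(\lambda^{3/4})$ uniformly. The kernel of $\mathsf C^*\mathsf C$ is $B(u)=\frac\lambda2e^{-\lambda|u|}$. The trace in \eqref{eq:schwinger} therefore equals
\[
2\iint F(t)\,B(u)\,k(t+u,t)\,F_1(t+u)\,du\,dt .
\]
Replace $F_1(t+u)$ by $F_1(t)+uF_1'(t)$. The error is $o(|u|)$ in $L^2(dt)$ and contributes $o(1)$. The term with $F_1(t)$ is $O(\lambda^{-1/4})$, because
\[
k(t+u,t)+k(t-u,t)=k(t+u,t)-k(t,t-u)=O(|u|\lambda^{3/4}).
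\]
The remaining term is $\int FF_1'\sigma_\lambda$, where $\sigma_\lambda(t)=2\int uB(u)k(t+u,t)\,du$. We have $|\sigma_\lambda|\le1$ and $\sigma_\lambda'=O(\lambda^{-1/4})$. A subsequence thus converges locally uniformly to a constant, which proves the claim.

\emph{The case $\sigma=0$.} Let $b=(f+iSf)^2$, so that $\nu=2fSf$. Pair \eqref{eq:starY} with $Y=Y(\nu)$ and use \eqref{eq:schwinger}. This gives
\[
\tfrac12\|[S,Y]\|_{\rm HS}^2\le\Tr(Y^2+YSYS)\longrightarrow0 .
\]
So $S$ commutes with $\nu$, and $\nu S$ is antisymmetric. Then $\int\nu^2=2\la f,\nu Sf\ra=0$. Hence $fSf=0$ for all real $f\in H^1$. By polarization $fSf_1+f_1Sf=0$. If $Sf(t)\ne0$, then $f(t)=0$, and any $f_1$ with $f_1(t)\ne0$ gives a contradiction. So $S=0$.

\emph{The case $\sigma\ne0$.} Let $b_1\in\cA\cap H^1$ and $b_2\in\cA$. Pair \eqref{eq:starY} for $b_2$ with $Y(\nu_1)$, pair it for $b_1$ with $Y(\nu_2)$, and subtract. The terms without $\mu_1,\mu_2$ cancel by cyclicity of the trace. By \eqref{eq:schwinger} we are left with
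\begin{equation}\label{eq:bb}
\im\int b_1'\,b_2=0 .
\end{equation}
Let $\varphi_1,\dots,\varphi_4\in\cD$. Denote by $d_i$ and $d_{ij}$ the value of $\im\int\varphi_1\varphi_2\varphi_3\varphi_4$ with a derivative on the indicated factors.

Applying \eqref{eq:bb} to products of two factors gives $d_i+d_j=0$ for all $i\ne j$. Hence all $d_i$ vanish, which means that $\varphi_1'\varphi_2\in\cA$. Now apply \eqref{eq:bb} with $b_2=\varphi_1'\varphi_2$, and permute the indices $2,3,4$. This gives $d_{1i}+d_{1j}=0$ for distinct $i,j\in\{2,3,4\}$. Hence all $d_{ij}$ vanish too.

For real $f\in C_c^\infty$ put $r=S'f\in H^{1/4}\subset L^4$. Then $ir=(f+iSf)'-(f'+iSf')$ is the difference of the derivative of an element of $\cD$ and an element of $\cD$. The identities just proved show that $r^2\in\cA$. As $r^2$ is real, \eqref{eq:starY} gives $\|[S,Y(r^2)]\|_{\rm HS}=O(\lambda^{-3/4})$. By \eqref{eq:schwinger}, $\int r^2F_1'=0$ for all $F_1$. So $r=0$, and therefore $S'=0$.

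\emph{The multiplier.} In both cases $\frac12(1+iS)$ is a Fourier multiplier $p$, with $0\le p\le1$ and $p(-\omega)=1-p(\omega)$. By \eqref{eq:cotlar},
\[
\prod_{i=1}^4p(\omega_i)=\prod_{i=1}^4p(-\omega_i)\qquad\text{a.e. on }\textstyle\sum\omega_i=0 .
\]
Suppose that $0<p<1$ almost everywhere. Then $\log\frac p{1-p}$ is a measurable odd solution of Cauchy's functional equation with three summands, and so it is linear.

Otherwise $Z_1=\{p=1\}$ has positive measure. Let $Z_+=\{p>0\}$. For almost all $\omega_1\in Z_1$ and $\omega_2,\omega_3\in Z_+$, the identity gives $\omega_1+\omega_2+\omega_3\in Z_1$. The numbers $u$ with $Z_1+u\subset Z_1$ up to null sets form a closed semigroup. It contains the nonempty open set on which $1_{Z_+}*1_{Z_+}>0$. It is not all of $\IR$, since $Z_1$ and $-Z_1$ are disjoint. So it lies in $[0,\infty)$ or in $(-\infty,0]$. The same is then true of $Z_+$ up to a null set, and $p=p_{\pm\infty}$.
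\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:energy}}]
From $\del_t\psi_\eps=i\eps\psi_\eps+U_\eps\xi$ we get $\eps\,\del_t[G^-_\eps(t,t)]=-2\im(\del_t\psi_\eps,U_\eps\xi)_-$. The number $\la\del_t\psi_\eps,U_\eps m\xi\ra=\la\xi,m\xi\ra$ is real. So \eqref{eq:Ub} gives
\[
\eps\,\del_t\big[G^-_\eps(t,t)\big]=-2\im\int_0^t\big[\del_tG_\eps^+(t,s)\,\Sigma^+(t,s)-\del_tG_\eps^-(t,s)\,\Sigma^-(t,s)\big]\,ds .
\]
Integrate over time, and over $|\eps|<r$ with weight $\rho$. By \eqref{eq:H1} we may let $r\to\infty$. After summation over $x$, the symmetry of the couplings makes the integrand a derivative with respect to $t$. Since $G_x^+(t,t)=1/2$ is real, the quantity
\[
\sum_x\cE_x(t)+\sum_{x,v}J_v^2\,\im\int_0^tG_x^+(t,s)^2\,G^+_{x+v}(t,s)^2\,ds
\]
is constant. The second sum is bounded by $C|\Lambda|$, again by \eqref{eq:H1}.
\end{proof}

\end{document}
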